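\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\inter}{int}

\title{How to Get Bounded Convex Curvature from Floors and Ceilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toolpaths in milling should avoid sharp convex turns, while concave turns do no harm. Abrahamsen and Thorup formalized this as \emph{bounded convex curvature}. They proved that a region bounded by $n$ line segments and circular arcs has a unique maximum subset with this property, and that this subset has complexity $O(n)$. They computed it in $O(n)$ space and $O(n^2)$ time, or $O(n\log n)$ time when the region is simply-connected. We give a simpler proof of these results. We divide the region into trapezoids, roll a unit disk along their floors and ceilings, and apply three rules, all justified by one short sliding argument. Neither the Pestov--Ionin theorem nor circular ray shooting is needed. The same algorithm can be made to run in $O(n\log^3 n)$ time for regions with holes.
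\end{abstract}

\section{Introduction}

When a milling machine finishes the wall of a pocket, the load on the tool rises in convex turns and drops in concave ones. This led Abrahamsen and Thorup~\cite{AT} to a one-sided curvature condition. A set $Q$ in the plane has \emph{bounded convex curvature} if every $z\in\partial Q$ lies on the boundary of a unit disk $U$ such that all points of $U$ sufficiently close to $z$ belong to $Q$. We call $U$ a \emph{local disk} at $z$.

The input is a \emph{curvilinear region} $P$: a compact connected set bounded by disjoint simple closed curves, which consist of $n$ line segments and circular arcs in total. The main result of~\cite{AT} is that $P$ has a subset of bounded convex curvature containing all other such subsets, and that it is bounded by $O(n)$ segments and arcs. Moreover, it can be computed in $O(n)$ space and $O(n^2)$ time, or $O(n\log n)$ time if $P$ is simply-connected. We prove all of this in Theorems~\ref{thm:max}, \ref{thm:general} and~\ref{thm:simple}. Theorem~\ref{thm:general} also answers the question from~\cite{AT} of whether the quadratic bound can be improved.

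Our idea is to work with graphs of functions instead of closed curves. After a vertical decomposition, the boundary of $P$ falls into $x$-monotone \emph{floors} and \emph{ceilings}. We round each of them separately by rolling a unit disk along it, ignoring the rest of $P$. Where a rounded floor reaches the ceiling, we close the corridor. Where a corridor ends, we shorten it until a unit disk fits into its end.

\subsection{Comparison with the earlier proof}

We keep the outer plan of~\cite{AT}: remove only points that no admissible subset contains, until the remainder is admissible itself. Their algorithm maintains the boundary cycles under nine types of cuts. The cuts are justified by an extension of the Pestov--Ionin theorem~\cite{PI}, proved in a separate paper~\cite{AAT}. They are counted by two planar graph arguments, a count of holes, and a credit scheme. The $O(n\log n)$ implementation combines dynamic range searching with the circular ray shooting structure of Cheng, Cheong, Everett and van Oostrum~\cite{CCEO}, adapted from polygons to curved boundaries.

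Here there are three rules, Lemma~\ref{lem:slide} replaces the Pestov--Ionin theorem, and the iterations are counted directly. Apart from textbook tools, we use only top trees and fractional cascading, and these only for the simply-connected time bound.

Several ingredients are old. Sliding a disk until it touches is the usual way to exploit a curvature bound and is also used in~\cite{AAT}; Lemma~\ref{lem:slide} is a relative of Blaschke's rolling theorem~\cite{Bl}. The rounded floor is a one-sided $\alpha$-hull~\cite{EKS}, and we maintain it by Graham's scan~\cite{Gr}. The two structures for storing envelopes in Section~\ref{sec:impl} follow Overmars and van Leeuwen~\cite{OvL} and Chazelle and Guibas~\cite{CGvis}. Fractional cascading over a balanced hierarchy is also the natural setting of~\cite{CCEO}.

\subsection{Outline of the paper}

Section~\ref{sec:found} contains the sliding lemma and the facts about rolling a disk. Section~\ref{sec:alg} describes the algorithm, proves it correct, and bounds the number of iterations. Section~\ref{sec:impl} gives the running times.

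\section{Mathematical foundation}\label{sec:found}

\subsection{General notation and conventions}

We write $x(p)$ and $y(p)$ for the coordinates of a point $p$. The words \emph{above} and \emph{below} compare distinct points on the same vertical line. Unit disks are open. A disk \emph{clears} a set if no point of the set lies in the disk or above a point of the disk. A statement holds \emph{near} $z$ if it holds in some neighbourhood of $z$. Our definitions, rules and lemmas have mirror images, obtained by exchanging left and right or up and down, and we use these without comment. We compute on a real RAM that solves algebraic equations of constant degree in constant time.

Throughout, $Q$ is an arbitrary subset of $P$ of bounded convex curvature. Its closure is another such subset, so we assume that $Q$ is closed. Because of the local disks, $Q$ is the closure of its interior.

\subsection{A sliding lemma}

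A compact set $K\subseteq Q$ with abscissas in an interval $I$ is a \emph{piece of $Q$ over $I$} if $Q\subseteq K$ near every point of $K$ whose abscissa is interior to $I$. Given such a piece, a point $p$ with $x(p)\in I$ is \emph{shielded} if, near every point of $K$ below $p$, the set $Q$ is contained in $K$ and in one closed side of the vertical line through $p$. Informally, $K$ does not pass underneath $p$.

\begin{lemma}\label{lem:slide}
Let $z\in K\cap\partial Q$ be shielded, and suppose that $Q\subseteq K$ near $z$. Then every local disk $U$ at $z$ clears all shielded points.
\end{lemma}

\begin{proof}
As $z$ is shielded, $U$ has no points below $z$, so $z$ is on the closed lower semicircle of $U$. Suppose that $U$ does not clear a shielded point $p$. If $x(p)=x(z)$, then $z$ is below $p$ and $Q$ lies on both sides of $z$, which is impossible. So assume that $x(z)<x(p)$.

Shrink $U$ slightly towards $z$, to a disk of radius $r<1$ that still does not clear $p$. Let its lower semicircle be the graph of $\varphi$, and let $K'$ be the closure of $K\cap\{x(z)<x<x(p)\}$. Near $z$, the points between the two lower semicircles belong to $K$. Hence the minimum of $y-\varphi(x)$ over $K'$ is negative. Let it be attained at $w$.

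We have $Q\subseteq K'$ near $w$. This follows from the definition of a piece if $x(z)<x(w)<x(p)$; otherwise $w$ is below one of the shielded points $z$ and $p$. Thus, near $w$, the set $Q$ lies on or above a lower semicircle of radius $r$ through $w$. So $w$ is a boundary point of $Q$ with no local disk, a contradiction.
\end{proof}

\subsection{Rolling a disk over a list of sites}

A \emph{site} is a point, or a compact $x$-monotone segment or circular arc. Our lists of sites are ordered from left to right, and their $x$-ranges overlap at most in endpoints. For a union $S$ of sites, put $s(t)=\sqrt{1-t^2}$ and
\[
F_S(c)=\sup\{\,y+s(x-c) : (x,y)\in S,\ |x-c|<1\,\}.
\]
The unit disk with center $(c,y)$ clears $S$ if and only if $y\ge F_S(c)$. Let $Y(S)$ be the union of all unit disks that clear $S$. By compactness, every point of $\partial Y(S)$ is on the boundary of such a disk. Over the $x$-range of $S$, the boundary $\partial Y(S)$ is the graph of a function $f$, with vertical segments at its jumps. We call it the \emph{hull} of $S$. A site is \emph{redundant} if removing it does not change $F_S$.

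Strict concavity of $s$ gives the following fact.
\begin{equation}\label{eq:mono}
\text{If $x<x'$, then $s(x'-c)-s(x-c)$ is strictly increasing in $c$.}
\end{equation}
Equivalently, the difference between two lower unit semicircles is monotone.

\begin{lemma}\label{lem:hull}
\begin{enumerate}
\item[(a)] Let $W$ precede $W'$, let $c<c'$, and let $F_{W'}(c)$ and $F_W(c')$ be finite. Then $F_{W'}(c')-F_W(c')\ge F_{W'}(c)-F_W(c)$, and all four values are finite.
\item[(b)] If no site is redundant among itself and its neighbours in the list, then no site is redundant.
\item[(c)] The hull consists of parts of sites, vertical segments below sites, and lower unit arcs, called \emph{bridges}. Each end of a bridge is on or below a site. In a list without redundant sites, each site and each consecutive pair contributes $O(1)$ of these curves.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point of $W$ in the range of $c'$ and a point of $W'$ in the range of $c$ are both in both ranges. Apply~\eqref{eq:mono} and take suprema.

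(b) Let the $i$th site strictly exceed its neighbours at $c_i$. By (a), the $c_i$ increase, and the values of the sites at $c_i$ do not increase as we go away from the $i$th site in either direction.

(c) The hull is swept out by a disk whose center follows the graph of $F_S$, moving vertically at its jumps. By (a), the disk meets the sites in order, and it has $O(1)$ phases on each. While the point of contact moves continuously, it traces a site. When it jumps, the hull follows the lower semicircle. During a vertical move, an extreme point of the disk traces a vertical segment below a site.
\end{proof}

The next lemma lets us cut a list without lowering its hull, so that redundant sites can be forgotten for good.

\begin{lemma}\label{lem:peg}
Let $a$ be interior to the range of $S$, let $p=(a,f(a^-))$, and let $S'=(S\cap\{x<a\})\cup\{p\}$. A unit disk $U$ clears $S'$ if and only if $U\cap\{x<a\}\subseteq Y(S)$.
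\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $U$ clear $S'$. We may assume that $U$ crosses the line $x=a$. Let $V$ be a limit of disks that clear $S$ and touch the hull just left of $p$. Then $V$ clears $S$, and on the line $x=a$ the lower semicircle of $U$ is at least as high as that of $V$. By monotonicity, it stays at least as high on one side of the line. If this is the left side, then $U\cap\{x<a\}\subseteq Y(S)$. If it is the right side, then $U$ clears all of $S$.
\end{proof}

\section{Algorithm}\label{sec:alg}

\subsection{Preliminaries}

A point of $\partial P$ is \emph{critical} if it is a vertex or has a vertical tangent. After a small rotation, the critical points have distinct abscissas and no vertex has a vertical tangent.\footnote{Under rotation by $\theta$, the abscissa of a vertex or of an extreme point of a supporting circle has the form $\alpha\cos\theta+\beta\sin\theta+\gamma$. Sort these functions by their order just after $\theta=0$, and choose $\theta>0$ before any two neighbours meet. This takes $O(n\log n)$ time.}
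From each critical point, draw vertical segments up and down through $P$ until they reach $\partial P$. These \emph{passages} divide $P$ into $O(n)$ closed \emph{cells}, the usual trapezoids. A cell has a bottom arc, a top arc, and two vertical sides, which may be single points. A critical point with two passages is a \emph{tip}. It has one cell, the \emph{trunk}, on one side, and an upper and a lower \emph{branch} on the other.

Initially all passages are \emph{open}. A \emph{chord} is an open passage or a vertical segment across the interior of a cell. The algorithm \emph{closes} chords and \emph{deletes} cells. Closing a chord inside a cell splits the cell in two, with a closed passage between them. Deleting a cell closes all its passages. A side with no open passage is a \emph{dead end}.

A \emph{floor} is a maximal left-to-right sequence of remaining cells in which consecutive cells share a passage that is the lowest open one on the side of each. Its chords are these passages and the chords inside its cells. For example, if both passages at a tip are open, then the floor of the trunk continues into the lower branch, and another floor begins at the tip. If the lower passage is then closed, the floor of the trunk is cut there and joined to that of the upper branch. Every floor ends at a tip or a dead end.

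The sites of a floor are
\begin{itemize}
\item the bottom arcs of its cells,
\item the top corner of each dead end at which it ends, and
\item the \emph{pegs} of its cells.
\end{itemize}
Pegs arise when a floor with hull $f$ is cut at abscissa $a$. The cell on the left then gets the peg $(a,f(a^-))$, and the cell on the right gets $(a,f(a^+))$. We discard redundant sites as they appear. By Lemma~\ref{lem:peg}, this does not affect any later hull.

We write $F$ for the function $F_S$ of a floor and $f$ for its hull, which is continuous over the interior of each cell. \emph{Ceilings} are the mirror images of floors, with $G$ and $g$ in place of $F$ and $f$. A dead end on the left side of a cell, at abscissa $a$, is \emph{round} if
\[
F(a+1)\le G(a+1)
\]
for the floor and ceiling of that cell. In other words, some unit disk with leftmost abscissa $a$ fits between them.

\subsection{The three rules}

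Each iteration applies the first of the following rules that is applicable, possibly in mirror image. The condition is given in square brackets.

\begin{enumerate}
\item[1.] [A floor is \emph{narrow}: it has a dead end at both ends and width less than $2$.]
Of its first and last cell, delete the one whose highest point is lower, breaking ties arbitrarily.

\item[2.] [The left side of a cell $C$ with range $[a,b]$ is a dead end that is not round.]
Let $W$ and $W'$ be sites attaining $F(a+1)$ and $G(a+1)$. Find the least $x\in[a,b)$ for which $C$ has a point $(x,y)$ with
\[
F_W(x+1)\le y\le G_{W'}(x+1).
\]
Split $C$ at $x$ and delete the left part. If there is no such $x$, delete $C$.

\item[3.] [A bridge of a floor passes through or above the top end of a chord of that floor.]
Close the chord.
\end{enumerate}

When no rule applies, we recompute all hulls from the arcs and corners alone, without pegs. The output $R$ is the closure of the union of the sets $\{f<y<g\}$ over the remaining cells.

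\subsection{Correctness of the algorithm}

For a cell $C$, let $Q_C$ be the closure of $C\cap\inter Q$. Let $K_C$ be the closure of the set of all points of $\inter Q$ above the bottom arc of $C$, whether in $C$ or not. We maintain three invariants.
\begin{itemize}
\item[(I1)] If $C$ is deleted, then $Q_C=\emptyset$.
\item[(I2)] If the passage between $C$ and $C'$ is closed, then $Q_C\cap Q_{C'}=\emptyset$.
\item[(I3)] No point of $K_C$ is below a floor peg of $C$.
\end{itemize}
They hold initially. For a given floor, let $K$ be the union of the sets $K_C$ of its cells.

\begin{lemma}\label{lem:floor}
Suppose that the invariants hold, and consider a floor.
\begin{enumerate}
\item[(a)] The set $K$ is a piece of $Q$ over the range of the floor, all sites are shielded, and $K$ lies on or above the hull.
\item[(b)] If the floor begins with a dead end of a cell $C$, and $z$ is a leftmost point of $Q_C$, then $z$ is shielded, and the unit disk with center $z+(1,0)$ clears all shielded points.
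\end{enumerate}
\end{lemma}

\begin{proof}
A tip that belongs to $Q$ belongs to $Q_T$, where $T$ is its trunk, because a local disk entirely on the side of the branches would leave $P$. Together with (I2), this shows:
\begin{equation}\label{eq:wall}
\text{near a point of $Q_C$ on a dead end of $C$, we have $Q\subseteq C$.}
\end{equation}

(a) Consecutive bottom arcs share an endpoint, except where the floor steps between a trunk $T$ and an upper branch, along a closed lower passage. A point of $K$ on that passage is in $Q_T$. By (I2), $Q$ avoids the lower branch near it. Since $P$ lies locally above the bottom arcs everywhere else, $K$ is a piece.

Let $w\in K$ be below a site. If the site is a bottom arc, then $w$ is on a step as just described, and $Q\subseteq T$ near $w$. If it is a corner, apply~\eqref{eq:wall}. If it is a peg of $C$, then $w\notin K_C$ by (I3). So $w$ belongs to $K_{C'}$ for the neighbouring cell $C'$ of the floor, and $Q\subseteq K_{C'}$ near $w$. Hence all sites are shielded.

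Finally, apply Lemma~\ref{lem:slide} to the lowest point of $K$ over an abscissa interior to a cell. Its local disk clears all sites, so the point is on or above the hull.

(b) Near $z$ and near any point of $K$ below $z$, the set $Q$ equals $Q_C$; on the dead end itself this is~\eqref{eq:wall}. So $z$ is shielded, and its local disk must have center $z+(1,0)$. Apply Lemma~\ref{lem:slide}.
\end{proof}

\begin{lemma}\label{lem:safe}
The rules preserve the invariants.
\end{lemma}

\begin{proof}
New pegs satisfy (I3) by Lemma~\ref{lem:floor}(a). For deletions, (I2) follows from (I1).

\emph{Rule 1.} Let $C$ and $C'$ be the first and last cell, and suppose that $Q_C$ has a leftmost point $z$. As the floor is narrow, Lemma~\ref{lem:floor}(b) shows that every shielded point strictly right of $z$ is on or below the lower semicircle starting at $z$, and so is lower than $z$. If $Q_{C'}$ had a rightmost point, it would thus be lower than $z$, and by symmetry also higher. Hence $Q_{C'}=\emptyset$, and in particular $C'\ne C$. The inner points of the top arc of $C'$ are then shielded, so all of $C'$ is strictly lower than $z$. Therefore the rule does not delete $C$. The case $Q_{C'}\neq\emptyset$ is symmetric.

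\emph{Rule 2.} By Lemma~\ref{lem:floor}(b), applied to the floor and to the ceiling, a leftmost point $(x,y)$ of $Q_C$ satisfies the inequalities of the rule. So the deleted part contains no interior point of $Q$.

\emph{Rule 3.} Let $C$ and $C'$ be the cells on the two sides of the chord, and suppose that $t\in Q_C\cap Q_{C'}$. By Lemma~\ref{lem:floor}(a), $t$ is the top end of the chord, the bridge passes through $t$, and the chord contains no interior point of $Q$. Let $U$ be a local disk at $t$.

If $t$ is not a tip, then near $t$ the region $P$ lies under a graph with finite slopes. Hence $U$ contains the points just below $t$, a contradiction.

If $t$ is a tip, then the chord is its lower passage. The floor has never been cut there and so has no peg there. Thus $t$ is an inner point of the bridge. Near $t$, the set $Q$ lies on or above the bridge, so $U$ is the disk of the bridge. The lower branch contains interior points of $Q$ arbitrarily close to $t$, and the points of its top arc above them lie in $U$. But near $t$, the disk $U$ avoids $\partial P$, again a contradiction.
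\end{proof}

\begin{lemma}\label{lem:output}
The output $R$ has bounded convex curvature and contains $Q$.
\end{lemma}

\begin{proof}
Removing the pegs can only lower $f$ and $F$ and raise $g$ and $G$. So all dead ends remain round. At an open passage, let $f$ be the larger of the limits from its two cells, and $g$ the smaller. Since Rule 3 did not apply, at every chord $f$ is lower than the top end and $g$ is higher than the bottom end.

We claim that $f<g$ at every chord. If $f\ge g$ at a chord, then $f$ is higher than its bottom end, and hence above all sites of the floor at that abscissa. So the chord is crossed by the interior of a floor bridge, and likewise by the interior of a ceiling bridge. Then $f-g$ is strictly convex there, and is larger at a nearby chord. It follows that the maximum of $f-g$ over the closed cells is positive and is not attained at a chord. Nor is it attained at a dead end, where $f(a^+)\le F(a+1)\le G(a+1)\le g(a^+)$. This proves the claim.

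Let $z\in\partial R$. If $z$ is not on a dead end, then it lies on a hull, say that of a floor, and so on the boundary of a unit disk that clears this floor. Since $f<g$, this is a local disk for $R$. (At a tip with two open passages, the whole trunk side is in $R$ near $z$.)

Suppose that $z=(a,y)$ is on a left dead end. Its top corner is a site, at height at least $G(a+1)\ge F(a+1)$. A disk that clears the floor and touches the dead end from the right, below this corner, must have its center at abscissa $a+1$. Hence $f(a^+)=F(a+1)$, and similarly $g(a^+)=G(a+1)$. The unit disk with center $(a+1,y)$ therefore fits between the floor and the ceiling, and is a local disk at $z$.

Finally, by (I1) and Lemma~\ref{lem:floor}(a), every interior point of $Q$ that is not on a passage lies in a remaining cell, between the two hulls. These points are dense in $Q$, so $Q\subseteq R$.
\end{proof}

\subsection{Linear bound on the number of iterations}

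\begin{lemma}\label{lem:count}
The algorithm performs $O(n)$ iterations.
\end{lemma}

\begin{proof}
There are $O(n)$ original passages, and all open passages are original. We first count the cells split by Rule 3. Call a bridge \emph{outer} if it ends on the vertical line through a dead end of its floor or ceiling, and \emph{inner} otherwise. By Lemmas~\ref{lem:hull} and~\ref{lem:peg}, closing an original passage creates $O(1)$ bridges, while splitting or shortening a cell creates only outer ones. So only $O(n)$ inner bridges ever exist, and one that causes a split is destroyed by it.

Suppose that an outer bridge, starting from a left dead end at abscissa $a$, causes a split at abscissa $x$. Then $x<a+2$. The dead end is round, as Rule 2 did not apply. Over its own cell and the range $(a,a+2)$, a unit disk thus separates the hull from the top arc, so the split is in another cell. It leaves a narrow floor with at least two cells, and Rule 1 closes an original passage before the next split. Hence Rule 3 makes $O(n)$ splits in total.

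Consequently, $O(n)$ iterations apply Rule 3 or delete a whole cell. Call these iterations \emph{major}. Every other iteration is a \emph{move}, in which Rule 2 shortens a cell. We claim that a move either makes its dead end round or makes $W$ or $W'$ redundant.

Let $(x,y)$ be the point found by the rule, and put $c=x+1$. If the new dead end is not round, then, say, $F(c)>y\ge F_W(c)$. The sites left of $W$ did not exceed it at $a+1$, so by Lemma~\ref{lem:hull}(a) they do not exceed it at $c$. Hence a site right of $W$ exceeds it at $c$, and by the same lemma at all larger centers. At smaller centers, $W$ is exceeded by the new top corner, by~\eqref{eq:mono}, because this corner has height at least $y$. So $W$ is discarded, which proves the claim.

The sites $W$ and $W'$ are not corners or pegs at dead ends, since Rule 1 did not apply. Only $O(n)$ other sites ever exist, so $O(n)$ moves fail to make their dead end round. It remains to count how often a dead end is created or ceases to be round. A major iteration does this to $O(1)$ dead ends. A move affects the roundness of another dead end only by making their common floor or ceiling narrow, and then a major iteration follows. So there are $O(n)$ moves.
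\end{proof}

Lemmas~\ref{lem:safe}--\ref{lem:count} and Lemma~\ref{lem:hull}(c) give the following theorem.

\begin{theorem}\label{thm:max}
A curvilinear region $P$ with $n$ segments and arcs has a subset $R$ of bounded convex curvature that contains every other such subset. It is bounded by $O(n)$ segments and arcs, and the algorithm returns it after $O(n)$ iterations.
\end{theorem}

A vertical segment of $\partial R$ could be pushed outwards to a shallow unit arc, so by maximality there is none. Thus $\partial R\setminus\partial P$ consists of convex unit arcs.

\section{Implementation}\label{sec:impl}

A plane sweep finds the cells in $O(n\log n)$ time. We keep the cells and the sites of each floor and ceiling in balanced search trees that support splitting and concatenation. An iteration changes these lists in $O(1)$ places. We then remove redundant sites there by Graham's scan, which is valid by Lemma~\ref{lem:hull}(b). An iteration affects $O(1)$ floors, ceilings, dead ends and bridges, and we put them on work lists for the three rules. Rules 1 and 2 are checked and applied in $O(\log n)$ amortized time. So the algorithm uses $O(n)$ space and $O(n\log n)$ time, apart from $O(n)$ tests of a bridge for Rule 3.

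To test a floor bridge with center $(c,y_0)$, we check the first and last cell that it spans directly. The cells in between form a left-to-right sequence $\sigma$ of original cells. Rule 3 applies there if and only if $y_0\ge H_\sigma(c)$, where
\[
H_\sigma(c)=\min\{\,y+s(x-c) : (x,y)\text{ is on a top arc of }\sigma\,\},
\]
and a minimizing point identifies the chord. We define $H_\sigma$ on the interval $J_\sigma$ of those $c$ for which $[c-1,c+1]$ contains the range of $\sigma$.

If $\sigma$ is a concatenation $\sigma_1\sigma_2$, then $H_{\sigma_2}-H_{\sigma_1}$ is continuous on $J_\sigma$, and it is nondecreasing by~\eqref{eq:mono}. So there is a \emph{switch}, possibly infinite, such that $H_\sigma$ equals $H_{\sigma_2}$ before it and $H_{\sigma_1}$ after it. In particular, $H_\sigma$ has $O(|\sigma|)$ pieces.

\subsection{General curvilinear regions}

\begin{theorem}\label{thm:general}
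The set $R$ can be computed in $O(n^2)$ time and $O(n)$ space. The time can be reduced to $O(n\log^3n)$.
\end{theorem}

\begin{proof}
Scanning $\sigma$ answers a test in $O(n)$ time, which gives the first bound.

For the second, let the leaves of the cell tree of a floor hold the top arcs of the original cells, and let each inner node store its switch. Then $H$ can be evaluated at any node in $O(\log n)$ time by descending, and a test takes $O(\log^2n)$ time.

To compute a finite switch, we maintain an interval containing a zero of $H_{\sigma_2}-H_{\sigma_1}$, and descend in each of the two subtrees. Whenever a stored switch lies in the interval, we evaluate the difference there and shrink the interval. At the end both functions come from single arcs, and we solve for the zero. This takes $O(\log^2n)$ time. A split or concatenation changes $O(\log n)$ nodes, and there are $O(n)$ such operations.
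\end{proof}

\subsection{Simply-connected curvilinear regions}

Without holes, the original cells are the edges of a tree whose vertices are the critical points, and each $\sigma$ is a path in this tree. We use two general tools.

\begin{itemize}
\item \emph{Top trees}~\cite[Theorem 1]{AHLT}. The edges of a tree of size $O(n)$ can be organized, in $O(n\log n)$ time and $O(n)$ space, as the leaves of a binary hierarchy of height $O(\log n)$. Each node is a \emph{cluster}: a connected set of edges that shares at most two vertices with the rest of the tree. If there are two, the path between them is the \emph{cluster path}.

\item \emph{Fractional cascading}~\cite{CGfc}. Sorted lists of total size $O(n)$, placed at the nodes of a bounded-degree graph of size $O(n)$, can be preprocessed in $O(n)$ time and space. A number can then be located in the lists of $k$ nodes forming a connected subgraph in $O(k+\log n)$ time.
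\end{itemize}

\begin{theorem}\label{thm:simple}
If $P$ is simply-connected, then $R$ can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
We compute $H$ bottom-up for every $x$-monotone cluster path. Such a path is the cluster path of one child or the concatenation of those of both. Each child hands over the interval of its function that the parent uses, and keeps the rest as a sorted list of pieces. Only $O(1)$ pieces are duplicated per node, so the lists have total size $O(n)$. The construction takes $O(n)$ time per level. We preprocess the lists for fractional cascading.

For a test, consider the two leaves for the cells just before and after $\sigma$. The siblings of their ancestors that contain neither leaf partition the other edges. Each of these $O(\log n)$ clusters meets $\sigma$ in its cluster path or in no edge. A preorder numbering of the tree tells which in constant time.

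We locate $c$ in the lists of all ancestors of the two leaves and all their children, in $O(\log n)$ time in total. Going from the root down, we then know the piece of $H$ at $c$ for each of these nodes where it is defined: it is either in the list of the node or is the piece found for its parent. The minimum over the cluster paths in $\sigma$ is $H_\sigma(c)$. So each of the $O(n)$ tests takes $O(\log n)$ time.
\end{proof}

\section{Concluding remarks}

Holes play no role in Section~\ref{sec:alg}. They matter only for the bridge tests, and any faster way to answer these would improve Theorem~\ref{thm:general}. We do not know whether $O(n\log n)$ time is possible for all curvilinear regions. Abrahamsen and Thorup also ask whether an arbitrary planar set has a maximum subset of bounded convex curvature. Our argument relies on a finite decomposition and does not address that question.

\end{document}
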